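\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\SL}{{\rm SL}(V)}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}[1]{{\rm tr}\left[#1\right]}
\newcommand{\e}{{\rm e}}

\begin{document}

\title[Covariant MUBs and the area of a trapezoid]{Covariant mutually unbiased bases\\ and the area of a trapezoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carmeli, Schultz and Toigo proved that a maximal set of mutually unbiased bases (MUBs) can be covariant under all the affine symplectic maps of a finite phase-space only in odd dimension, and that there is then exactly one equivalence class for each symplectic form. We give a short elementary proof. Covariance forces the trace of the four projections attached to the sides of a trapezoid to be a character of its area, and these traces are the matrix entries of the projections. The resulting formula gives uniqueness in odd characteristic and a contradiction in characteristic $2$. No representation theory is used.
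\end{abstract}

\maketitle

\section{Introduction}

Maximal sets of mutually unbiased bases (MUBs) were constructed by Ivanovi\'c in prime dimension \cite{Iv81}, and by Wootters and Fields in every prime-power dimension $q$ \cite{WoFi89}. Their $q(q+1)$ vectors can be labeled by the lines of the plane over the field with $q$ elements, each basis corresponding to a family of parallel lines. Such labelings underlie the discrete Wigner functions of Gibbons, Hoffman and Wootters \cite{GiHoWo04}, and one would like them to respect the symmetries of the plane.

Carmeli, Schultz and Toigo determined when all the area preserving affine maps can be implemented by unitary operators \cite[Theorem 7.5]{CaScTo16} (Theorem 2 in the preprint of April 2015). This is possible if and only if $q$ is odd, and the labeled bases are then determined, up to unitary equivalence, by the symplectic form they induce. Their proof first builds a dictionary between translation covariant MUBs and certain multipliers of the translation group. This requires the spanning property of maximal MUBs, Fourier inversion along each direction, a Stone--von Neumann theorem, and the existence of irreducible projective representations with a given multiplier. The invariant multipliers are then found by a computation with the cocycle identity. In \cite[Lemma 1]{CaScTo17} the same authors shortened and strengthened this last step in characteristic $2$, still relying on the dictionary. We know of no other proof of the full statement. There are related results for Wigner functions \cite{Gr06,Zh16,ScDuSePu22,RaOkZuFe23}, but they start from a given family of Weyl operators, while here no representation is prescribed.

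In this article we prove the theorem by computing the projections directly. In a suitable basis, each of their matrix entries is the trace of a product of four projections, which are labeled by the sides of a trapezoid. Invariance under shears makes this trace multiplicative, and invariance under squeezes reduces all trapezoids to those of unit width. It follows that the projection labeled by the line $y=f(x)$ has entries
$$
q^{-1}\chi\big((a-b)(f(a)+f(b))\big)
$$
for a single additive character $\chi$. The argument of $\chi$ is twice the area under the line between $x=b$ and $x=a$. For odd $q$ these are the bases of Ivanovi\'c, Wootters and Fields. For even $q$ the formula assigns the same projection to all horizontal lines, which is impossible.

The tools are old. Traces of products of projections are the invariants of Bargmann \cite{Ba64} (see also \cite{ChWa13}), and our fourfold products are those used by Haagerup to distinguish complex Hadamard matrices \cite{Ha97}. Traces of triple products already serve in \cite{GiHoWo04} to tell labelings apart. The existence half of the theorem is also known independently of \cite{CaScTo16}, see for instance \cite{Ap09,NgDeBaGu20}; we include a proof based on the usual generators of the metaplectic representation \cite{Ne02}. Our contribution is the argument of Proposition \ref{prop:rigid}, which gives uniqueness and nonexistence together.

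The paper is arranged as follows. Section \ref{sec:def} contains the definitions. Section \ref{sec:rigid} derives the formula above, and Section \ref{sec:exist} shows that it does define covariant MUBs when $q$ is odd. Section \ref{sec:form} expresses the result in terms of symplectic forms and multipliers, as in \cite{CaScTo16}. Section \ref{sec:qubit} illustrates the obstruction for a qubit.

{\bf Notations.} We fix a field $\F$ of characteristic $p$ with $q$ elements. A {\em character} of an additive group is a homomorphism into the complex numbers of modulus $1$. The characters of $\F$ are the $q$ distinct maps $t\mapsto\e^{\frac{2\pi i}{p}\Tr(\mu t)}$, $\mu\in\F$, where ${\rm Tr}:\F\to\Z_p$ is the field trace. Inner products are linear in the second argument, and ${\rm tr}$ is the trace of operators.

\section{Quadrature systems and their symmetries}\label{sec:def}

After choosing an origin and a basis, we identify the affine plane $\Omega$ and its translation group $V$ with $\F^2$. We write $G=\SL\rtimes V$ for the group of affine maps of $\Omega$ whose linear part has determinant $1$. The lines of $\Omega$ are the vertical lines and the graphs of the affine functions $f(x)=kx+c$:
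$$
\vf_a=\{(a,y)\mid y\in\F\}\,,\qquad \lf_f=\lf_{k,c}=\{(x,f(x))\mid x\in\F\}\,.
$$
The next two definitions are those of \cite{CaScTo16}.

\begin{definition}\label{def:quad}
A {\em quadrature system} is a map $\Q$ from the lines of $\Omega$ to the operators on a $q$-dimensional Hilbert space $\hh$ such that
\begin{enumerate}[(i)]
\item each $\Q(\lf)$ is an orthogonal projection of rank $1$;
\item the projections of the $q$ lines with any given direction sum to the identity;
\item $\tr{\Q(\lf)\Q(\lf')}=1/q$ whenever $\lf$ and $\lf'$ are not parallel.
\end{enumerate}
Two systems are {\em equivalent} if a single unitary conjugates the projections of one into those of the other, line by line.
\end{definition}

\begin{definition}
A unitary $U$ {\em implements} an affine map $g$ if $\Q(g\lf)=U\Q(\lf)U^*$ for every line $\lf$. The system $\Q$ is {\em covariant} under a group of affine maps if each element of the group can be implemented.
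\end{definition}

Every quadrature system has a convenient basis. Take a unit vector $\psi$ in the range of $\Q(\lf_0)$, where $\lf_0$ is the horizontal axis, and put $e_a=\sqrt{q}\,\Q(\vf_a)\psi$. By (i)--(iii), $\{e_a\mid a\in\F\}$ is an orthonormal basis, $\Q(\vf_a)$ projects onto $e_a$, and $\psi=q^{-1/2}\sum_a e_a$. The remaining projections are described by their rescaled entries
$$
K_f(a,b)=q\,\langle e_a\,|\,\Q(\lf_f)e_b\rangle\,.
$$
By (iii), $\Q(\lf_f)$ projects onto a vector whose coordinates all have modulus $q^{-1/2}$. Hence $K_f$ takes values of modulus $1$, and
\begin{equation}\label{eq:basic}
K_f(b,a)=K_f(a,b)^{-1}\,,\qquad K_f(a,a)=1\,,\qquad K_0(a,b)=1\,.
\end{equation}
For the trapezoid with sides $\vf_a,\lf_f,\vf_b,\lf_h$ we therefore have
\begin{equation}\label{eq:trap}
q^2\,\tr{\Q(\vf_a)\Q(\lf_f)\Q(\vf_b)\Q(\lf_h)}=\frac{K_f(a,b)}{K_h(a,b)}\,.
\end{equation}
The left hand side is unchanged when the four lines are moved by a map that can be implemented. This is the only consequence of covariance used in the next section.

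\section{Uniqueness and nonexistence: from covariance to an explicit formula}\label{sec:rigid}

Given a character $\chi$ of $\F$ and an orthonormal basis $\{e_a\mid a\in\F\}$, let $\Q_\chi(\vf_a)$ be the projection onto $e_a$, and let $\Q_\chi(\lf_{k,c})$ be the projection onto
$$
\psi_{k,c}=q^{-1/2}\sum_{a\in\F}\chi(ka^2+2ca)\,e_a\,.
$$
Up to equivalence, $\Q_\chi$ does not depend on the basis.

\begin{proposition}\label{prop:rigid}
If $\Q$ is a $G$-covariant quadrature system, then $p\neq2$ and $\Q$ is equivalent to $\Q_\chi$ for some nontrivial character $\chi$.
\end{proposition}

\begin{proof}
For an affine function $h$, the shear
$$
\sigma_h(x,y)=(x,\,y+h(x))
$$
belongs to $G$ and maps $\vf_a,\lf_f,\vf_b,\lf_0$ to $\vf_a,\lf_{f+h},\vf_b,\lf_h$. By \eqref{eq:trap},
\begin{equation}\label{eq:mult}
K_{f+h}(a,b)=K_f(a,b)K_h(a,b)\,.
\end{equation}
The map $f\mapsto(f(1),f(0))$ identifies the additive group of affine functions with $\F^2$. So there are characters $\chi,\chi'$ of $\F$ such that
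$$
K_f(1,0)=\chi(f(1))\,\chi'(f(0))\qquad\text{for all } f\,.
$$

For $a\neq b$, the squeeze
$$
\tau_{a,b}(x,y)=\big(b+(a-b)x,\ (a-b)^{-1}y\big)
$$
belongs to $G$ and maps $\vf_1,\lf_{\tilde f},\vf_0,\lf_0$ to $\vf_a,\lf_f,\vf_b,\lf_0$, where $\tilde f(x)=(a-b)f(b+(a-b)x)$. By \eqref{eq:trap} again,
$$
K_f(a,b)=K_{\tilde f}(1,0)=\chi\big((a-b)f(a)\big)\,\chi'\big((a-b)f(b)\big)\,.
$$
For $f(x)=tx$ this gives $K_f(1,0)=\chi(t)$ and $K_f(0,1)=\chi'(t)^{-1}$, so $\chi'=\chi$ by \eqref{eq:basic}. Thus
\begin{equation}\label{eq:area}
K_f(a,b)=\chi\big((a-b)(f(a)+f(b))\big)\,,
\end{equation}
and this also holds for $a=b$.

When $f(x)=kx+c$, the argument of $\chi$ equals $(ka^2+2ca)-(kb^2+2cb)$. Hence \eqref{eq:area} says that $\Q=\Q_\chi$. If $p=2$ or $\chi$ is trivial, then $\psi_{0,c}$ does not depend on $c$. All horizontal lines then have the same projection, contrary to Definition \ref{def:quad}(ii).
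\end{proof}

\section{Existence of covariant quadrature systems in odd characteristic}\label{sec:exist}

For the converse, it is quickest to prove covariance first and to deduce mutual unbiasedness from it.

\begin{proposition}\label{prop:exist}
If $p\neq2$ and $\chi$ is nontrivial, then $\Q_\chi$ is a $G$-covariant quadrature system.
\end{proposition}

\begin{proof}
The elements of $G$ that can be implemented for the map $\Q_\chi$ form a subgroup. It contains the shear $\sigma_h$ with $h(x)=k'x+c'$, because the diagonal unitary $e_a\mapsto\chi(k'a^2+2c'a)e_a$ sends $\psi_{k,c}$ to $\psi_{k+k',c+c'}$.

It also contains $J(x,y)=(y,-x)$, which acts on lines by
$$
\vf_a\mapsto\lf_{0,-a}\,,\qquad \lf_{0,c}\mapsto\vf_c\,,\qquad \lf_{k,c}\mapsto\lf_{-1/k,\,c/k}\quad(k\neq0)\,.
$$
Indeed, the Fourier transform $Fe_a=q^{-1/2}\sum_b\chi(-2ab)e_b$ is unitary, since $t\mapsto\chi(2t)$ is a nontrivial character. It satisfies $Fe_a=\psi_{0,-a}$ and $F\psi_{0,c}=e_c$. For $k\neq0$, completing the square in $a$ gives
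\begin{align*}
F\psi_{k,c}&=q^{-1}\sum_{a,b}\chi\big(ka^2+2(c-b)a\big)\,e_b\\
&=q^{-1}\Big(\sum_a\chi(ka^2)\Big)\sum_b\chi\big(-(b-c)^2/k\big)\,e_b\,.
\end{align*}
This unit vector is a multiple of $\psi_{-1/k,\,c/k}$, so $F$ implements $J$.

The maps $\sigma_h$ and $J\sigma_hJ^{-1}$ include the translations along both axes and all the upper and lower triangular matrices with unit diagonal. By Gaussian elimination they generate $G$, so every element of $G$ can be implemented.

Condition (i) of Definition \ref{def:quad} is clear. Some element of $G$ takes any given direction to the vertical one. So it suffices to check (ii) for the vertical direction and (iii) for $\lf$ vertical. These say that $\{e_a\}$ is an orthonormal basis and that $|\langle e_a\,|\,\psi_{k,c}\rangle|^2=1/q$.
\end{proof}

\section{The induced symplectic form and the main theorem}\label{sec:form}

Propositions \ref{prop:rigid} and \ref{prop:exist} list all the $G$-covariant systems. In \cite{CaScTo16} they are labeled by a symplectic form and a multiplier rather than by $\chi$. We now recall these notions and match the labels.

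Let $\Q$ be a $V$-covariant quadrature system. An operator commuting with all its projections is diagonal in the basis of Section \ref{sec:def} and has $\sum_a e_a$ as an eigenvector, so it is a scalar. The unitary $W(\vv)$ implementing the translation by $\vv$ is therefore unique up to a phase. This translation preserves any line $D$ through the origin that contains $\vv$, so we can fix the phase by requiring
\begin{equation}\label{eq:center}
W(\vv)\Q(D)=\Q(D)\qquad\text{for }\vv\in D\,.
\end{equation}
The map $W$ is the {\em Weyl system of $\Q$ centered at the origin}. By uniqueness up to a phase,
$$
W(\vu+\vv)=m(\vu,\vv)W(\vu)W(\vv)
$$
for some phases $m(\vu,\vv)$. The function $m$ is the {\em multiplier} of $\Q$, and it depends only on the equivalence class of $\Q$.

The symplectic forms on $V$ are $S=\lambda[\cdot,\cdot]$, where $\lambda\in\F\setminus\{0\}$ and $[(s,t),(s',t')]=st'-s't$. Put $b_S(\vu,\vv)=\e^{\frac{2\pi i}{p}\Tr S(\vu,\vv)}$. The system $\Q$ {\em induces} $S$ if $W(\vu)W(\vv)=b_S(\vu,\vv)W(\vv)W(\vu)$ for all $\vu,\vv$, that is, if
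\begin{equation}\label{eq:induce}
\overline{m(\vu,\vv)}\,m(\vv,\vu)=b_S(\vu,\vv)\,.
\end{equation}

\begin{proposition}\label{prop:mult}
Let $p\neq2$ and let $\chi$ be nontrivial. A $V$-covariant quadrature system has multiplier $\chi([\vu,\vv])$ if and only if it is equivalent to $\Q_\chi$.
\end{proposition}

\begin{proof}
The unitaries
\begin{equation}\label{eq:W}
W(s,t)e_a=\chi\big(t(2a+s)\big)\,e_{a+s}
\end{equation}
satisfy $W(s,t)\psi_{k,c}=\chi\big(s(ks-2c-t)\big)\psi_{k,\,c+t-ks}$. So they implement the translations for $\Q_\chi$. They obey \eqref{eq:center}, because $W(s,ks)$ fixes $\psi_{k,0}$ and $W(0,t)$ fixes $e_0$. Applying $W(s+s',t+t')$ and $W(s,t)W(s',t')$ to $e_0$ shows that the multiplier is $\chi(st'-s't)$.

Conversely, let $\Q$ have this multiplier, and let $W$ be its centered Weyl system. As in \cite[Section 2]{CaScTo17}, choose a unit vector $e_0$ in the range of $\Q(\vf_0)$ and use the orthonormal basis $e_a=W(a,0)e_0$. Since $W(0,t)e_0=e_0$, the multiplier relation gives $W(s,t)e_0=\chi(st)e_s$, and then
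$$
W(s,t)e_a=\chi(ta)W(s+a,t)e_0=\chi\big(t(2a+s)\big)e_{a+s}\,,
$$
which is \eqref{eq:W}. A vector in the range of $\Q(\lf_{k,0})$ is fixed by every $W(s,ks)$. Its coordinate along $e_s$ is therefore $\chi(ks^2)$ times its coordinate along $e_0$, so it is a multiple of $\psi_{k,0}$. Thus $\Q$ and $\Q_\chi$ agree on the lines through the origin. Translating, they agree on all lines.
\end{proof}

Following \cite{CaScTo16}, we write $\qq_G(\Omega,V)$ for the $G$-covariant systems, $\qq_V(\Omega,V,S)$ for the $V$-covariant systems inducing $S$, and $\qq_V^m(\Omega,V,S)$ for those among the latter with multiplier $m$.

\begin{theorem}[Carmeli, Schultz and Toigo]\label{teo:main}
There exists a $G$-covariant quadrature system if and only if $p\neq2$. In that case, for every symplectic form $S$, the set $\qq_V(\Omega,V,S)$ contains exactly one $G$-invariant equivalence class, namely
$$
\qq_V(\Omega,V,S)\cap\qq_G(\Omega,V)=\qq_V^{m_{\rm inv}}(\Omega,V,S)\,,
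$$
where $m_{\rm inv}(\vu,\vv)=b_S(2^{-1}\vv,\vu)$. These $q-1$ classes are distinct and exhaust $\qq_G(\Omega,V)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:rigid} and \ref{prop:exist}, there is no $G$-covariant system if $p=2$, while for $p\neq2$ the $G$-covariant systems are exactly those equivalent to some $\Q_\chi$ with $\chi$ nontrivial. By definition, an equivalence class is $G$-invariant precisely when its members are $G$-covariant.

Let $p\neq2$. To $S=\lambda[\cdot,\cdot]$ attach the character $\chi_S(t)=\e^{-\frac{2\pi i}{p}\Tr(2^{-1}\lambda t)}$. This is a bijection from the symplectic forms onto the nontrivial characters, and
$$
b_S(\vu,\vv)=\chi_S(-2[\vu,\vv])\,,\qquad m_{\rm inv}(\vu,\vv)=\chi_S([\vu,\vv])\,.
$$
By Proposition \ref{prop:mult}, the left hand side of \eqref{eq:induce} for $\Q_\chi$ is $\chi(-2[\vu,\vv])$. So $\Q_\chi$ induces $S$ if and only if $\chi=\chi_S$. Hence $\qq_V(\Omega,V,S)\cap\qq_G(\Omega,V)$ is the class of $\Q_{\chi_S}$, and different forms give different classes. By Proposition \ref{prop:mult}, this class is $\qq_V^{m_{\rm inv}}(\Omega,V,S)$.
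\end{proof}

\begin{remark}\label{rem:borel}
The maps $\sigma_h$ and $\tau_{a,b}$ in the proof of Proposition \ref{prop:rigid} preserve the vertical direction. Hence a quadrature system that is covariant under the stabilizer in $G$ of one direction is already $G$-covariant. For $p=2$, a stronger obstruction is known: no subgroup of $\SL$ of even order can be implemented together with the translations \cite[Lemma 1]{CaScTo17}.
\end{remark}

\section{An example: the obstruction for a qubit}\label{sec:qubit}

Let $\F=\Z_2$, and let $\Q$ be any quadrature system. The vertical lines correspond to the poles of the Bloch sphere, and $\lf_f$ corresponds to the point $z_f=K_f(1,0)$ of the equator. We have $z_0=1$ and
$$
\tr{\Q(\lf_f)\Q(\lf_0)}=\tfrac12\,(1+{\rm Re}\,z_f)\,.
$$
For $f(x)=x$, unbiasedness thus requires $z_f=\pm i$. If the shear $\sigma_f$ could be implemented, \eqref{eq:mult} would give $z_f^2=z_{f+f}=z_0=1$, a contradiction. Geometrically, a rotation of the sphere that fixes the poles and takes $z_0$ to $z_f$ is a quarter turn, whereas the shear has order $2$.

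\section{Conclusions}

The existence and uniqueness theorem for fully covariant MUBs follows from the invariance of the trace \eqref{eq:trap} under shears and squeezes, together with one Fourier transform. The Weyl operators play no role in this argument, and they enter only afterwards, to name the equivalence classes as in \cite{CaScTo16}. The multiplier formalism of that paper has further uses that we have not considered, namely the classification of all translation covariant systems and the study of covariance under toruses \cite{CaScTo16,CaScTo17}.

\begin{thebibliography}{99}

\bibitem{Iv81}
I.D.~Ivanovi\'c,
\newblock Geometrical description of quantal state determination,
\newblock {\em J.~Phys.~A: Math.~Gen.} {\bf 14}(12) (1981) 3241--3245.

\bibitem{WoFi89}
W.K.~Wootters and B.D.~Fields,
\newblock Optimal state-determination by mutually unbiased measurements,
\newblock {\em Ann.~Physics} {\bf 191} (1989) 363--381.

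\bibitem{GiHoWo04}
K.S.~Gibbons, M.J.~Hoffman and W.K.~Wootters,
\newblock Discrete phase space based on finite fields,
\newblock {\em Phys.~Rev.~A} {\bf 70} (2004) 062101.

\bibitem{CaScTo16}
C.~Carmeli, J.~Schultz and A.~Toigo,
\newblock Covariant mutually unbiased bases,
\newblock {\em Rev.~Math.~Phys.} {\bf 28}(4) (2016) 1650009, arXiv:1504.06415.

\bibitem{CaScTo17}
C.~Carmeli, J.~Schultz and A.~Toigo,
\newblock Maximally symmetric stabilizer MUBs in even prime-power dimensions,
\newblock {\em J.~Math.~Phys.} {\bf 58}(3) (2017) 032201, arXiv:1610.01372.

\bibitem{Gr06}
D.~Gross,
\newblock Hudson's theorem for finite-dimensional quantum systems,
\newblock {\em J.~Math.~Phys.} {\bf 47}(12) (2006) 122107.

\bibitem{Zh16}
H.~Zhu,
\newblock Permutation symmetry determines the discrete Wigner function,
\newblock {\em Phys.~Rev.~Lett.} {\bf 116} (2016) 040501, arXiv:1504.03773.

\bibitem{ScDuSePu22}
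D.~Schmid, H.~Du, J.H.~Selby and M.F.~Pusey,
\newblock Uniqueness of noncontextual models for stabilizer subtheories,
\newblock {\em Phys.~Rev.~Lett.} {\bf 129} (2022) 120403, arXiv:2101.06263.

\bibitem{RaOkZuFe23}
R.~Raussendorf, C.~Okay, M.~Zurel and P.~Feldmann,
\newblock The role of cohomology in quantum computation with magic states,
\newblock {\em Quantum} {\bf 7} (2023) 979, arXiv:2110.11631.

\bibitem{Ba64}
V.~Bargmann,
\newblock Note on Wigner's theorem on symmetry operations,
\newblock {\em J.~Math.~Phys.} {\bf 5} (1964) 862--868.

\bibitem{ChWa13}
T.-Y.~Chien and S.~Waldron,
\newblock A characterisation of projective unitary equivalence of finite frames,
\newblock arXiv:1312.5393 (2013).

\bibitem{Ha97}
U.~Haagerup,
\newblock Orthogonal maximal abelian $*$-subalgebras of the $n\times n$ matrices and cyclic $n$-roots,
\newblock in {\em Operator algebras and quantum field theory (Rome, 1996)} (International Press, 1997) pp.~296--322.

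\bibitem{Ap09}
D.M.~Appleby,
\newblock Properties of the extended Clifford group with applications to SIC-POVMs and MUBs,
\newblock arXiv:0909.5233 (2009).

\bibitem{NgDeBaGu20}
H.C.~Nguyen, S.~Designolle, M.~Barakat and O.~G\"uhne,
\newblock Symmetries between measurements in quantum mechanics,
\newblock arXiv:2003.12553 (2020).

\bibitem{Ne02}
M.~Neuhauser,
\newblock An explicit construction of the metaplectic representation over a finite field,
\newblock {\em J.~Lie Theory} {\bf 12}(1) (2002) 15--30.

\end{thebibliography}

\end{document}
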